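# How to Guarantee Maximin Shares with Few Values and Many Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximin share fair (MMS) allocations of indivisible items need not exist, and the known exact guarantees for arbitrarily many items require two utility values or values with special structure. We show that every bounded integer scale guarantees MMS once there are enough agents. Suppose that each agent's additive utility function takes at most $k$ distinct values, all integers in $[-p,p]$. If there are at least $(2p)^{Ck}$ agents, for an absolute constant $C$, then an MMS allocation exists and can be found in polynomial time. The number of items is unrestricted, and they may be goods, chores, or a mixture.

We also construct instances with $(p/k)^{\Omega(k)}$ agents and no MMS allocation. Hence, for $k\ge15$ and sufficiently large $p\ge k^2$, the number of agents needed to guarantee MMS is $p^{\Theta(k)}$.

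## 1 Introduction

Groups that share out tasks or resources often report their preferences on a short scale. Staff grade shifts from one to five, and students assign a few points to course seats. Such scales are easy to use, and one may hope that they also put strong fairness guarantees within reach.

We study this question for $n$ agents and a set $\mathcal M$ of indivisible items. Agent $i$ has utility $v_i(g)$ for item $g$, and utility $v_i(S)=\sum_{g\in S}v_i(g)$ for a bundle $S$. Her *maximin share* is the utility she can secure by dividing $\mathcal M$ into $n$ bundles and taking the worst one [Budish, 2011]. An allocation is *MMS* if every agent gets at least her maximin share. Such an allocation may fail to exist for goods [Kurokawa et al., 2018] and for chores [Aziz et al., 2017].

### 1.1 Exact Guarantees from Few Values

Ebadian et al. [2022] observed that few utility values make maximin shares tractable. Once the items are sorted, an agent is described by her values and her *cuts*, the positions at which her utility changes. In the classes they study, a maximin partition is a round-robin partition with corrections caused by the cuts, and comparing the cuts of different agents yields an MMS allocation. It is now known that two values per agent always suffice, for goods and for chores [Feige, 2022; Zhang, 2026].

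This cannot extend to every constant number of values. For each $n\ge4$, Feige et al. [2021] give a counterexample with a bounded number of distinct values. Their values, however, grow with $n$. This leaves a basic question: *on a fixed scale, such as $\{1,\dots,100\}$, are there counterexamples with arbitrarily many agents?*

Our main result says that there are not. Call an instance a *$(k,p)$-instance* if each agent uses at most $k$ distinct utility values, all integers in $[-p,p]$. We prove that every $(k,p)$-instance with $n\ge(2p)^{Ck}$ has an MMS allocation (Theorem 3.1).

The proof keeps the viewpoint of cuts. A maximin partition can always be chosen within a bounded distance of round robin. An agent who has a cut far from the cuts of most others can then be satisfied at no cost to anyone. All remaining cuts lie in a short part of the instance, where many agents must have similar cuts. We use these agents to absorb the errors made in serving everybody else.

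### 1.2 How Many Agents Are Needed

Our second result shows that the bound has the right form. For $k\ge15$ and $p$ at least a large constant times $k$, there are $(k,p)$-instances with $(p/k)^{\Omega(k)}$ agents and no MMS allocation (Corollary 4.2). They use only goods, or only chores, and have two types of agents.

For $p\ge k^2$, the two results determine the threshold up to the constant in the exponent. For the full scale $\{1,\dots,p\}$, they place it between $2^{\Omega(p)}$ and $2^{O(p\log p)}$. Table 1 gives an overview.

| Utilities | Number of agents | MMS allocation | Source |
|---|---|---|---|
| Values in $\{0,1,2\}$ | any | exists | Amanatidis et al. [2017] |
| Two values, goods or chores | any | exists | Zhang [2026] |
| $O(1)$ values of magnitude at most $p$ | $p^{\Omega(1)}$ | may not exist | Feige et al. [2021] |
| $(k,p)$-instances | at least $(2p)^{Ck}$ | **exists, in polynomial time** | Theorem 3.1 |
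| $(k,p)$-instances, $k\ge15$, $p\ge C_0k$ | $(p/k)^{\Omega(k)}$ | **may not exist** | Corollary 4.2 |

*Table 1. Known and new results. New results are in bold.*

### 1.3 Related Work

**Restricted instances.** MMS allocations also exist for weakly lexicographic utilities [Ebadian et al., 2022], for chores whose costs form a divisibility chain [Garg et al., 2025], and for instances with at most $n+c\log n$ items, where $c>0$ is a small constant and $n$ is large [Feige, 2026]. We assume no relation between the values and no bound on the number of items.

**Many agents.** The closest positive result is due to Lin et al. [2026]. They show that for every $\varepsilon>0$ and all large $n$, goods admit $(1-\varepsilon)$-MMS allocations and chores admit $(1+\varepsilon)$-MMS allocations; see also Feige and Grinberg [2026a]. For integer utilities, such a guarantee is exact when the shares are below $1/\varepsilon$ in absolute value. On a fixed scale, the shares grow with the number of items, and so does the loss that a multiplicative guarantee permits. Our theorem has no loss. It also covers mixtures of goods and chores, for which no multiplicative guarantee holds in general [Kulkarni et al., 2021].

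**Impossibility.** Ezra and Garbuz [2026] give counterexamples with $O(\log n)$ distinct integer values of magnitude $O(\log^3n)$. Feige and Grinberg [2026b] show that a relative loss of $\Omega(1/\log n)$ can be unavoidable. For $p=\Theta(k)$, our construction has a loss of that same order, which we do not claim as new. What we add is the base $p/k$ in the number of agents, which is needed to match our upper bound.

**Techniques.** We use several standard ideas:

- grouping items and rounding a vertex of a linear program [Karmarkar and Karp, 1982; Lenstra et al., 1990];
- proximity through circuits [Cook et al., 1986];
- dynamic programming with the Steinitz lemma [Eisenbrand and Weismantel, 2020];
- choosing a maximal popular set, as in proofs of the sunflower lemma [Alweiss et al., 2021];
- reserving an absorbing structure [Rödl et al., 2006].

Our counterexamples follow the plan of Kurokawa et al. [2018] and Feige et al. [2021], who perturb common item sizes that admit few exact partitions. We enforce rigidity with a sum of squares, in the manner of Behrend [1946].

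## 2 Preliminaries

For integers $a\le b$, let $(a,b]=\{a+1,\dots,b\}$ and $[b]=(0,b]$. Logarithms are to base 2.

**Instances.** There are $n$ agents with additive utility functions over $\mathcal M=[m]$. An *allocation* partitions $\mathcal M$ into $n$ possibly empty bundles, one for each agent.

**Definition 2.1 (Few values).** Let $k,p\ge1$ be integers. In a *$(k,p)$-instance*, for each agent $i$, the set $\{v_i(g):g\in\mathcal M\}$ consists of at most $k$ integers in $[-p,p]$. Different agents may use different sets.

**Definition 2.2 (Maximin share).** Let $\mathrm{MMS}_i=\max\min_{j\in[n]}v_i(S_j)$, where the maximum is over partitions $(S_1,\dots,S_n)$ of $\mathcal M$. An optimal partition is a *maximin partition*. Agent $i$ *accepts* $S$ if $v_i(S)\ge\mathrm{MMS}_i$. An allocation is *MMS* if every agent accepts her bundle.

Note that $\mathrm{MMS}_i\le v_i(\mathcal M)/n$. We write $n^*(k,p)$ for the least $N$ such that every $(k,p)$-instance with at least $N$ agents has an MMS allocation.

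**Ordered instances.** An instance is *ordered* if $v_i(1)\ge\dots\ge v_i(m)$ for all $i$. The reduction of Bouveret and Lemaître [2016] applies to utilities of any sign.

**Lemma 2.3.** *Sort each agent's utilities to obtain an ordered instance. Any MMS allocation of this instance can be converted in polynomial time into an MMS allocation of the original one.*

*Proof.* Sorting preserves maximin shares. For $r=1,\dots,m$, let the owner of item $r$ pick her favorite remaining original item. Only $r-1$ items are gone, so her pick is worth at least her $r$-th largest utility. ∎

Adding items of utility zero preserves maximin shares and increases $k$ by at most one. So, until the end of Section 3, we assume that instances are ordered, that $m$ is a positive multiple of $n$, and that $k\le2p+1$.

**Definition 2.4 (Cuts, classes, and rounds).** A position $x\in[m-1]$ is a *cut* of agent $i$ if $v_i(x)>v_i(x+1)$. Her *classes* are the maximal intervals on which $v_i$ is constant. The *rounds* are the intervals $((j-1)n,jn]$ for $j\in[m/n]$.

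**Definition 2.5 (Even bundles).** A bundle $S$ is *$d$-even* if $\big|\,|S\cap[r]|-r/n\,\big|\le d$ for all $r\in[m]$.

**Lemma 2.6.** *Let $z:\mathcal M\to\mathbb R$ satisfy $|\sum_{g\le r}z(g)-r/n|\le d$ for all $r$. Then, for every agent $i$,*
$$\Big|\sum_g z(g)v_i(g)-\frac{v_i(\mathcal M)}n\Big|\le3pd.$$
*In particular, a $d$-even bundle has utility within $3pd$ of $v_i(\mathcal M)/n$.*

*Proof.* Put $e(r)=\sum_{g\le r}z(g)-r/n$. Summation by parts writes the difference as
$$e(m)v_i(m)+\sum_{r<m}e(r)\big(v_i(r)-v_i(r+1)\big).$$
The differences $v_i(r)-v_i(r+1)$ are nonnegative and sum to at most $2p$. ∎

## 3 MMS Allocations for Many Agents

This section proves our main result.

**Theorem 3.1.** *There is an absolute constant $C$ such that every $(k,p)$-instance with $n\ge(2p)^{Ck}$ has an MMS allocation. Such an allocation can be computed in $\mathrm{poly}(n,m)$ time.*

We first find maximin partitions that are close to round robin. We then solve instances with few rounds, and finally reduce the general case to these. Throughout, let
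$$Q=4p+2,\qquad \Delta=k(Q+2)+1.$$

### 3.1 Balanced Maximin Partitions

**Lemma 3.2 (Dealing).** *Suppose that a list of items must be divided among some bundles according to quotas that differ pairwise by at most $d\ge1$. This can be done so that, on every initial segment of the list, the bundles' counts differ pairwise by at most $d$.*

*Proof.* Deal the items in passes, giving one item per pass to each bundle whose quota is not yet met. During pass $j$, a bundle with quota $y$ holds $\min(y,j-1)$ or $\min(y,j)$ items. Two such numbers differ by at most the larger of $1$ and the difference of the quotas. ∎

**Lemma 3.3.** *Every agent has a maximin partition such that*

1. *in each of her classes, the bundles' counts differ pairwise by at most $Q$, and*
2. *every bundle is $kQ$-even.*

*We call such a partition* balanced. *It can be computed in time $(2p)^{O(k)}\,\mathrm{poly}(n,m)$.*

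*Proof.* Write $v$ for the agent's utility function. Among her maximin partitions, take those minimizing $\sum_Sv(S)^2$. Among these, take one minimizing $\sum_S\sum_J|S\cap J|^2$, where $J$ ranges over her classes.

Any two bundles satisfy $|v(S)-v(S')|\le p$. Indeed, if $v(S)-v(S')>p$, then $S$ contains an item of positive utility or $S'$ contains one of negative utility. Moving this item to the other bundle keeps the partition maximin and lowers the first sum.

Now suppose that $S$ and $S'$ differ by at least $2p+2$ items in a class $J$. In each class, list as many items from the bundle with more of them as make up its surplus. Give a listed item $g$ weight $v(g)$ if $g\in S$, and weight $-v(g)$ if $g\in S'$. The total weight is $v(S)-v(S')\in[-p,p]$.

We can order the list so that all partial sums lie in $[-p,p]$. Take a nonpositive weight when the current sum is positive, and a nonnegative weight otherwise. If no such weight remains, the partial sums move monotonically to the total.

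Two of the partial sums immediately preceding items of $J$ must coincide. Hence some stretch of the list has weight zero and contains some, but not all, of the listed items of $J$. Move each item of this stretch to the other bundle. The utilities do not change. In a class with surplus $y$ of which $z$ items move, the second sum falls by $2z(y-z)\ge0$, and this is positive for $J$. This is a contradiction.

So the counts in each class differ by at most $2p+1\le Q$. Redistributing each class by Lemma 3.2 gives property 2, since the average count in $[r]$ is $r/n$.

For the computation, we have shown that $\mathrm{MMS}_i\in[v(\mathcal M)/n-p,\ v(\mathcal M)/n]$. Try each integer target in this range. We seek $n$ vectors of class counts that sum to the class sizes, each meeting the target and each within $\ell_\infty$-distance $2p+1$ of their average. There are $(2p)^{O(k)}$ candidate vectors.

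The Steinitz lemma states that vectors in $\mathbb R^k$ of norm at most $d$ with sum zero can be ordered so that every partial sum has norm at most $kd$ [Grinberg and Sevast'yanov, 1980]. A dynamic program over partial sums therefore needs only $n(2p)^{O(k)}$ states. The solution for the largest feasible target satisfies property 1, and dealing gives property 2. ∎

### 3.2 An Algorithm for Instances with Few Rounds

**Proposition 3.4.** *There is an absolute constant $C_1$ with the following property. Every ordered $(k,p)$-instance with $m=tn$ items and $n\ge(2pt)^{C_1k}$ has an MMS allocation in which every bundle is $\Delta$-even. It can be computed in polynomial time.*

It will matter later that $\Delta$ does not depend on $t$. Fix a balanced maximin partition for each agent, and put
$$T=t+kQ,\qquad L=8kT,\qquad \Lambda=4k(2p+1)(1+\log m)(2L+1).$$
Every bundle in these partitions has at most $T$ items.

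> **Algorithm 1: MMS for instances with few rounds**
>
> **Phase 1: Reserve a core.** Find a set $A$ of agents with similar cuts, and a *reference partition* into $n$ bundles suitable for them.
>
> **Phase 2: Serve the others.** Give almost every agent outside $A$ a bundle equivalent to one in her own maximin partition. Retire equally many reference bundles with the same total composition.
>
> **Phase 3: Absorb the remainder.** Rebuild the other reference bundles from the leftover items. Let the unserved agents outside $A$ choose first, and give the rest to $A$.

#### Phase 1: Reserving a core

We cannot expect many agents to have identical cuts. Instead, we confine their disagreement to short *windows*.

**Lemma 3.5.** *In polynomial time, one can find:*

- *a set $A$ of at least $n/((2pt+1)\Lambda^k)$ agents with a common maximin share $\mu$, and an agent $b\in A$;*
- *a partition of $\mathcal M$ into intervals $D_1,\dots,D_q$, each a union of classes of $b$;*
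- *a final segment $W_j\subseteq D_j$, called a window, for each $j$;*
- *a function $v^*$ that is constant on each $D_j$.*

*These satisfy:*

1. *$v^*(g)\ge v_b(g)$ for all $g$.*
2. *$|W_j|\le|D_j|/L$ for all $j$.*
3. *Every $a\in A$ has $v_a(g)\ge v^*(g)$ for all $g$ outside the windows.*
4. *For each $j$, at least $|A|/(4k)$ agents $a\in A$ have $v_a(g)\ge v^*(g)$ for all $g\in D_j$.*

*Proof.* Maximin shares are integers in $[-pt,pt]$. Restrict attention to a set of at least $n/(2pt+1)$ agents who have the same share $\mu$.

*Features.* Consider a class of agent $a$ with utility $s$, size $N$, and last item $x$. Let $2^h$ be the largest power of two that is at most $\max(1,N/L)$. Let $I$ be the interval of the form $((i-1)2^h,i2^h]$ that contains $x$. We call $(s,I)$ a *feature* of $a$. Each agent has at most $k$ features.

For a set $\Phi$ of features, let $A(\Phi)$ be the set of agents who have all of them. Choose $\Phi$ to maximize $|A(\Phi)|\Lambda^{|\Phi|}$, and put $A=A(\Phi)$. There are at most $n2^k$ candidates for $\Phi$. Comparison with $\Phi=\emptyset$ gives the bound on $|A|$. By maximality, any feature outside $\Phi$ belongs to at most $|A|/\Lambda$ agents of $A$.

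Call the utility values appearing in $\Phi$ *anchored*, and denote them by $s_1>\dots>s_q$. We claim:

$$\text{For every item }g,\text{ at most }|A|/(4k)\text{ agents }a\in A\text{ have a non-anchored value }v_a(g).\tag{1}$$

For such an agent, the class containing $g$ gives a feature $(s,I)\notin\Phi$. There are at most $2p+1$ choices of $s$ and $1+\log m$ choices of $|I|=2^h$. The class has fewer than $2L2^h$ items and contains $g$, which leaves at most $2L+1$ choices of $I$. So (1) follows from the definition of $\Lambda$. In particular, $1\le q\le k$.

*The reference agent.* Let $y_a^j$ be the number of items that $a$ values strictly above $s_j$. Call $b\in A$ *extreme for $j$* if fewer than $|A|/(2k)$ agents $a\in A$ have $y_a^j\ge y_b^j$. Applying this definition to the extreme agent with the smallest $y_b^j$ shows that fewer than $|A|/(2k)$ agents are extreme for $j$. So we can choose $b\in A$ who is not extreme for any $j$.

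Put $u_j=y_b^j$ for $j\le q$, and $u_{q+1}=m$. We have $u_1=0$, since otherwise at least $|A|/(2k)$ agents would value item $u_1$ above $s_1$, contrary to (1). Define $D_j=(u_j,u_{j+1}]$, and let $v^*=s_j$ on $D_j$. The interval $D_j$ consists of $b$'s class of utility $s_j$, followed by zero or more non-anchored classes. This gives property 1.

For $j<q$, at least $|A|/(2k)$ agents value item $u_{j+1}$ above $s_{j+1}$. By (1), at least $|A|/(4k)$ of them give it an anchored value, which must be at least $s_j$. For $j=q$, statement (1) directly shows that at least $|A|/(4k)$ agents value item $m$ at $s_q$ or more. Since the instance is ordered, property 4 follows.

*Windows.* Let $(s_j,I_j)\in\Phi$. For $a\in A$, let $x_a\in I_j$ be the last item of her class of utility $s_j$. Put $z=\min_{a\in A}x_a$ and $W_j=(z,u_{j+1}]$, noting that $z\le x_b\le u_{j+1}$. By property 4, some $x_a$ is at least $u_{j+1}$. Thus $|W_j|\le|I_j|-1$.

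If $|I_j|=1$, the window is empty. Otherwise, $|I_j|$ is at most $1/L$ times the size of $b$'s class of utility $s_j$, and this class lies in $D_j$. This proves property 2. Every agent of $A$ values every item up to $z$ at $s_j$ or more, which proves property 3. ∎

The sets $W_j$ and $D_j\setminus W_j$ form at most $2k$ intervals, which we call *parts*. The *profile* of a bundle is the vector of its item counts in the parts. Let $k_j$ be the number of classes of $b$ in $D_j$, so that $\sum_jk_j\le k$.

**Lemma 3.6.** *One can find a* reference partition *into $n$ bundles, each of which has at most $T$ items, $v^*$-value at least $\mu$, and at most one window item. The bundles' counts in $D_j\setminus W_j$ differ pairwise by at most $k_jQ+1$.*

*Proof.* Start with $b$'s balanced maximin partition. For every $J\subseteq[q]$, the number of its bundles that meet $\bigcup_{j\in J}D_j$ is at least
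$$\sum_{j\in J}|D_j|/T\ \ge\ \sum_{j\in J}|W_j|.$$
By Hall's theorem, we can assign to each $j$ a set of $|W_j|$ bundles meeting $D_j$, with these sets pairwise disjoint. Permute the items within each $D_j$ so that every bundle assigned to $j$ gets one item of $W_j$.

This preserves all counts in $D_j$, and hence all sizes and $v^*$-values. These values are at least $\mu$ by Lemma 3.5(1). The counts in $D_j$ differ by at most $k_jQ$, and those in $W_j$ by at most one. ∎

#### Phase 2: Serving the others

The next lemma turns a fractional balance between profiles into an exact integral one.

**Lemma 3.7.** *Let $\mathbf M$ be a $d\times N$ integer matrix with entries of absolute value at most $T$. Let $w\ge0$ be a rational vector with $\mathbf Mw=0$, and let each $u_c$, for $c\in[N]$, be a nonnegative integer or $\infty$. In polynomial time, one can find an integer vector $w'$ with $\mathbf Mw'=0$, $0\le w'_c\le\min(w_c,u_c)$ for all $c$, and*
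$$\|w-w'\|_1\le(d+1)(dT)^d\Big(N+\sum_c\max(0,w_c-u_c)\Big).$$

*Proof.* Put $G=(d+1)(dT)^d$. If $w\neq0$, take a nonzero nonnegative kernel vector whose support is inclusion-minimal within that of $w$. The kernel vectors on this support form a line, since otherwise we could shrink the support. So the support has size at most $d+1$. By Cramer's rule, the vector can be scaled to an integer vector $g$ with $\|g\|_1\le G$.

Subtract the largest possible multiple of $g$ from $w$, and repeat. This gives $w=\sum_i\lambda_ig_i$ with at most $N$ terms. Rounding down each $\lambda_i$ loses at most $NG$ in norm.

While some coordinate $c$ exceeds $u_c$, remove one copy of some $g_i$ that is positive at $c$. Each removal loses at most $G$ and lowers the total excess by at least one. ∎

Put $\gamma=|A|/n$ and $\ell=\lceil\sqrt n\rceil$. Divide each part into *blocks*, which are intervals of at most $\ell$ items. We need at most $t\sqrt n+2k$ blocks.

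**Lemma 3.8.** *In polynomial time, one can give disjoint, acceptable, $\Delta$-even bundles to all but $f\le(2pt)^{O(k)}\sqrt n$ of the agents outside $A$, so that the set $R$ of leftover items satisfies:*

1. *The profile of $R$ is the sum of the profiles of some $|A|+f$ bundles of the reference partition.*
2. *For every union $U$ of blocks, $\gamma|U|\le|R\cap U|\le\gamma|U|+fT$.*

*Proof.* Call a bundle in agent $a$'s balanced partition *clean* if $v_a$ is constant on every block that it meets. She is non-constant on at most $k$ blocks, so at most $k\ell$ of her bundles are not clean.

For $a\notin A$ and each of her $n$ bundles $S$, introduce a variable $z_{a,S}\ge0$, subject to
$$\sum_Sz_{a,S}=1\quad\text{for each }a,$$
$$\sum_{a,S}z_{a,S}|S\cap Z|=(1-\gamma)|Z|\quad\text{for each block }Z,$$
$$\sum_{a,\ S\text{ not clean}}z_{a,S}\le k\ell.$$
Setting all variables to $1/n$ is feasible. Take a vertex $z$ of this polytope. It has no more positive variables than there are constraints, so at most $t\sqrt n+2k+1$ agents have two or more positive variables. Thus all but
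$$e=t\sqrt n+2k+1+k\ell$$
of the agents outside $A$ put their entire weight on one clean bundle. Call these agents *settled*.

For a profile $c$, let $x_c$ be the total $z$-weight of bundles with that profile, and let $u_c$ be the number of settled agents whose bundle has it. Let $y_c$ be $1-\gamma$ times the number of reference bundles with profile $c$. Then
$$\sum_cx_c\,(c,1)=\sum_cy_c\,(c,1),\qquad u_c\le x_c,\qquad\sum_c(x_c-u_c)\le e.$$

Apply Lemma 3.7 to $(x,y)$, with capacities $u_c$ on $x$ and none on $y$. There are at most $2k+1$ rows and $2(T+1)^{2k}$ columns. We obtain integer vectors $x'\le u$ and $y'\le y$ satisfying the same equation, with
$$f:=n-|A|-\sum_cx'_c\le(2pt)^{O(k)}\sqrt n.$$

For each $c$, *serve* $x'_c$ of the settled agents with profile $c$. From each block, give a served agent as many items as her chosen bundle has there. The block constraints ensure that enough items are available.

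Since her chosen bundle is clean, she receives the same utility from the new bundle. The two bundles have equal prefix counts at block boundaries, and blocks have at most $n$ items. So the new bundle is $(kQ+1)$-even.

Retiring $y'_c$ reference bundles of each profile $c$ proves statement 1. For statement 2, the served agents take $(1-\gamma)|U|$ items of $U$, less the contribution of the unserved agents to the block constraints. That contribution lies between $0$ and $fT$. ∎

#### Phase 3: Absorbing the remainder

*Proof of Proposition 3.4.* Since $k\le2p+1$, each of $T$, $L$, and $\Delta$ is at most $(2pt)^{O(1)}$. Also,
$$\log n=k\log n^{1/k}\le12k\,n^{1/(8k)}.$$
Hence $\Lambda^k\le(2pt)^{O(k)}n^{1/8}$, and so $|A|\ge n^{7/8}/(2pt)^{O(k)}$. For a large enough constant $C_1$, Lemma 3.8 therefore gives
$$f+\ell\le\frac{|A|}{12p\Delta T}.\tag{2}$$

*Rebuilding the bundles.* Let $n'=|A|+f$. By Lemma 3.8(1), we can divide $R$ into $n'$ bundles with the profiles of the unretired reference bundles. We do so part by part, using Lemma 3.2. By Lemma 3.6, the prefix counts of any two rebuilt bundles differ by at most
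$$\sum_j\big((k_jQ+1)+1\big)\le k(Q+2).$$

By Lemma 3.8(2), $|R\cap[r]|$ is within $fT+\ell$ of $\gamma r$. Since $n'r/n=\gamma r+fr/n$ and $r/n\le T$, inequality (2) gives
$$\left|\frac{|R\cap[r]|}{n'}-\frac rn\right|\le\frac{2fT+\ell}{|A|}\le\frac1{6p}\qquad\text{for all }r.\tag{3}$$
Thus every rebuilt bundle is $\Delta$-even.

*The unserved agents outside $A$.* Fix such an agent $i$, and let $\pi=v_i(\mathcal M)/n$. By (3) and Lemma 2.6, her average utility for the rebuilt bundles is at least $\pi-\frac12$. Each is worth at most $\pi+3p\Delta$. Since utilities are integers, a bundle that she rejects is worth at most $\mathrm{MMS}_i-1\le\pi-1$.

If she accepts a fraction $\varphi$ of the bundles, it follows that
$$3p\Delta\,\varphi-(1-\varphi)\ge-\tfrac12.$$
So she accepts at least $n'/(6p\Delta+2)$ bundles, which is at least $f$ by (2). The $f$ unserved agents can therefore choose acceptable bundles one after another.

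*The core.* Exactly $|A|$ bundles remain. Each has $v^*$-value at least $\mu$ and at most one window item. By Lemmas 3.5(2) and 3.8(2), and by (2), the number that contain a window item is at most
$$\frac{\gamma m}L+fT\le\frac{|A|}{8k}+\frac{|A|}{8k}=\frac{|A|}{4k}.$$
By Lemma 3.5(3) and (4), each such bundle is accepted by at least $|A|/(4k)$ agents of $A$. We can assign these bundles greedily to distinct agents. Every other bundle is accepted by all of $A$, so the assignment can be completed.

All steps take polynomial time, since $(2pt)^{O(k)}$ is polynomial in $n$. ∎

### 3.3 Arbitrarily Many Items

We now remove the restriction on the number of rounds. Put
$$H=3p(\Delta+1),\qquad\lambda=H+2(\Delta+1).$$

**Definition 3.9 (Crowded positions).** A position $x\in[m]$ is *crowded* if $x\le\lambda n$, or $x>m-\lambda n$, or at least $n/10$ agents have a cut within distance $2\lambda n$ of $x$. An agent is *ordinary* if all her cuts are crowded, and *exceptional* otherwise.

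Ordinary agents are indifferent within every round that is far from the crowded positions. Exceptional agents can gain utility by trading across an uncrowded cut.

**Lemma 3.10.** *In an allocation whose bundles are all $(\Delta+1)$-even, one can swap items so that every exceptional agent gains at least $H$ and no agent loses.*

*Proof.* For each exceptional agent $a$, fix an uncrowded cut $x_a$. Put
$$J_a^-=(x_a-\lambda n,x_a],\qquad J_a^+=(x_a,x_a+\lambda n].$$
Every agent holds between $H$ and $2\lambda$ items of each such interval. Let each exceptional agent $a$ *offer* $H$ of her items in $J_a^+$.

Next, let the exceptional agents in turn *request* $H$ items each. Agent $a$ may request an item of $J_a^-$ if it has not been offered or requested, and its owner has no cut within distance $2\lambda n$ of $x_a$.

Fewer than $n/10$ agents have a cut within that distance. They own fewer than $2\lambda n/10$ items of $J_a^-$. Only these agents can offer or request items of $J_a^-$, which excludes fewer than $2Hn/10$ further items. At least $0.6\lambda n\ge H$ items remain, so all requests can be made.

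Pair each agent's offered items with her requested items, and perform all these swaps. They involve distinct items. In each swap, agent $a$ gains at least one because she trades across her cut. Her partner is indifferent, since the partner's utility is constant on $J_a^-\cup J_a^+$. ∎

*Proof of Theorem 3.1.* There are at most $kn$ cuts in total, and each lies within distance $2\lambda n$ of at most $4\lambda+2$ rounds. So at most $10k(4\lambda+2)+2\lambda$ rounds contain a crowded position.

*Keep* every round whose index is within $Q+1$ of such a round, and *remove* the others. The number $t$ of kept rounds is at most $(2p)^{O(1)}$. Form an instance on the kept items in which ordinary agents retain their utilities and exceptional agents have utility zero.

For a large enough constant $C$, Proposition 3.4 gives an MMS allocation of this instance with $\Delta$-even bundles. Add one item from each removed round to each bundle. The resulting bundles are $(\Delta+1)$-even in the original instance.

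Consider an ordinary agent. Each removed round lies within one of her classes. Suppose that a class contains $d\ge1$ removed rounds. Its last position is a cut or equals $m$, and so it is crowded. The $Q+1$ rounds preceding the round of that position are kept, and they lie in the class. Thus the class has at least $(d+Q)n$ items.

Every bundle of her balanced maximin partition therefore has at least $d$ items of this class. Delete $d$ of them from each bundle, and do this for every class. Items within a class are interchangeable for her. So her share in the smaller instance is at least her original share minus her utility for one item from each removed round. Those are exactly the items we added, so she accepts her bundle.

By Lemma 2.6, an exceptional agent $i$ currently has utility at least $v_i(\mathcal M)/n-H$. After the swaps of Lemma 3.10, she has at least $v_i(\mathcal M)/n\ge\mathrm{MMS}_i$, and no other agent is harmed. Lemma 2.3 completes the proof. ∎

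## 4 Instances without MMS Allocations

We now show that the number of agents in Theorem 3.1 cannot be reduced by much.

**Theorem 4.1.** *Let $K,r\ge3$ be integers. There is a $(5K,\ 2^{29}Kr^{28})$-instance with more than $r^{K-1}$ agents, of two types, that has no MMS allocation. The items can be chosen to be all goods or all chores.*

**Corollary 4.2.** *There are constants $c,C_0>0$ such that, for $k\ge15$ and $p\ge C_0k$,*
$$(p/k)^{ck}\le n^*(k,p)\le(2p)^{Ck}.$$
*In particular, $n^*(k,p)=p^{\Theta(k)}$ if also $p\ge k^2$.*

*Proof.* The upper bound is Theorem 3.1. For the lower bound, take $K=\lfloor k/5\rfloor$ and $r=\lfloor(p/(2^{29}K))^{1/28}\rfloor$. Then $K-1\ge k/10$. For large $C_0$, we also have $r\ge(p/k)^{1/56}\ge3$. Apply Theorem 4.1. ∎

The construction is a chain of *stations*. Each bundle can be completed in two ways, and the choice made in one bundle forces the choice in $r$ bundles at the next station. In the end, a single bundle determines all the others.

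### 4.1 Items and Sizes

The stations are $0,\dots,K$. Put $n_0=1$ and $n_j=r^{j-1}$ for $j\ge1$, and let $n=\sum_jn_j$. Put $\rho_j=n_{j+1}/n_j$ for $j<K$, and $\rho_j=1$ for $j\ge K$.

Station $j$ has $n_j$ identical *anchors*. The other items are *tokens*, each of which belongs to a *link*:

- For $0\le j\le K-1$, link $\alpha_j$ has $n_{j+1}$ *heavy* and $n_{j+1}$ *light* tokens. Its *position* is $2j$.
- For $0\le j\le K-2$, link $\beta_j$ has $n_{j+2}$ heavy and $n_{j+2}$ light tokens. Its position is $2j+1$.

Table 2 defines two partitions $\mathcal P_1$ and $\mathcal P_2$ of the items into $n$ bundles. Every bundle contains one anchor, and we say that it is *at* that anchor's station.

| Link | Number of tokens | In $\mathcal P_1$ | In $\mathcal P_2$ |
|---|---|---|---|
| $\alpha_j$ | $\rho_j$ | heavy | light |
| $\beta_{j-2}$ | $1$ | heavy | light |
| $\alpha_{j-1}$ | $1$ | light | heavy |
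| $\beta_j$ | $\rho_j\rho_{j+1}$ | light | heavy |

*Table 2. The tokens in a bundle at station $j$. Rows for nonexistent links are omitted.*

Let $B=4r^2$. Each of these bundles has at most $r^2+r+2\le B/2$ tokens. Put $b_j=B^{j\bmod3}$ for $0\le j\le K-2$, and $b_j=0$ otherwise.

Light tokens have *excess* zero. A heavy token of $\beta_j$ has excess $b_j$, and a heavy token of $\alpha_j$ has excess $\rho_{j+1}b_j+b_{j-1}$. In both partitions, the total excess in a bundle at station $j$ is
$$\rho_j\rho_{j+1}b_j+\rho_jb_{j-1}+b_{j-2}.\tag{4}$$

Put $U=KB^5$. A token with position $\pi$ and excess $d$ has *size*
$$U\big(B^6+B^{\pi\bmod5}\big)+B^4\pi+d.$$
Let $h_j$ be the total size of the tokens in a bundle at station $j$. By (4), this is the same in both partitions, and $h_j<UB^7$.

Put $\Theta=2UB^7$, and give each anchor at station $j$ size $\Theta-h_j$. Write $s(S)$ for the total size of a set $S$. A partition is *perfect* if it consists of $n$ bundles of size $\Theta$. Both $\mathcal P_1$ and $\mathcal P_2$ are perfect.

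### 4.2 Perfect Partitions Are Rigid

**Lemma 4.3.** *In a perfect partition, every bundle contains one anchor. Moreover, either every bundle at station $K$ contains exactly one heavy token of $\alpha_{K-1}$, or none contains such a token.*

*Proof.* There are $n$ anchors, each of size greater than $\Theta/2$, so each bundle has one. The tokens in a bundle at station $j$ then have total size $h_j$. We compare them with the *intended* tokens of Table 2.

*Reading off the digits.* Every token has size at least $UB^6$ and less than $U(B^6+B^4+1)$. If $\nu\le B/2$ tokens are intended, then $h_j<(\nu+1)UB^6$. So the bundle has at most $B/2$ tokens.

Every excess is at most $B^3$, and every position is at most $2K-2$. Hence the bundle's total excess is less than $B^4$, and its terms $B^4\pi+d$ sum to less than $U$. It follows that the bundle agrees with the intended one in three respects:

1. the number of tokens in each residue class of positions modulo 5;
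2. the sum of their positions;
3. the sum of their excesses.

*Identifying the links.* The intended positions at station $j$ are within distance 2 of $2j-1$. Each is thus the unique closest integer to $2j-1$ in its residue class modulo 5. By agreement 1, the sum of $(\pi-(2j-1))^2$ over the bundle is at least the intended sum, with equality only if all positions are as intended. By agreements 1 and 2, the same holds for the sum of $\pi^2$.

The sum of $\pi^2$ over all tokens does not depend on the partition, and it equals the intended total. So equality holds in every bundle. Each bundle therefore has the intended number of tokens from each link.

*Propagating the choice.* Let $1\le j\le K-1$. Suppose that a bundle at station $j$ has $x,y,z,w$ heavy tokens of $\alpha_j,\beta_{j-2},\alpha_{j-1},\beta_j$, respectively. Its total excess is
$$(x\rho_{j+1}+w)b_j+(x+z\rho_j)b_{j-1}+(y+z)b_{j-2},$$
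and this equals (4). The nonzero numbers among $b_j,b_{j-1},b_{j-2}$ are distinct powers of $B$, all coefficients are less than $B$, and $b_{j-1}\ne0$. Thus $x+z\rho_j=\rho_j$, where $z\in\{0,1\}$.

Call a bundle at station $j\ge1$ *switched* if its token of $\alpha_{j-1}$ is heavy. Call the bundle at station $0$ switched if its single token of $\alpha_0$ is light. Then, for each $j<K$, a bundle at station $j$ has no heavy token of $\alpha_j$ if it is switched, and $\rho_j$ of them otherwise.

Let $\sigma_j$ be the number of switched bundles at station $j$. Counting the heavy tokens of $\alpha_j$ gives
$$\rho_j(n_j-\sigma_j)+\sigma_{j+1}=n_{j+1},$$
so $\sigma_{j+1}=\rho_j\sigma_j$. Since $\sigma_0\in\{0,1\}$, we conclude that $\sigma_K\in\{0,n_K\}$. ∎

### 4.3 Utilities

*Proof of Theorem 4.1.* Define two perturbations, which are zero except as follows:

- $w_1$ is $1$ on heavy tokens of $\alpha_{K-1}$, and $-r$ on anchors of station $K-1$.
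- $w_2$ is $-1$ on heavy tokens of $\alpha_{K-1}$, and $1$ on anchors of station $K$.

There are $\lfloor n/2\rfloor$ agents of type 1 and $\lceil n/2\rceil$ of type 2. An agent of type $\tau$ values item $g$ at $B^2s(g)-w_\tau(g)$ in the goods instance, and at $-B^2s(g)-w_\tau(g)$ in the chores instance. She uses at most $5K$ values, each of absolute value at most $B^2\Theta=2^{29}Kr^{28}$.

Every bundle of $\mathcal P_\tau$ has $w_\tau$-value zero. So every maximin share equals $B^2\Theta$ for goods, and $-B^2\Theta$ for chores.

Each item has size at least $\Theta/(2B)$, so $|w_\tau(S)|\le2Br\,s(S)/\Theta$ for every set $S$. Note also that $B^2>4Br$. For goods, a bundle of size at most $\Theta-1$ is therefore worth at most
$$B^2(\Theta-1)+2Br<B^2\Theta.$$
For chores, a bundle of size at least $\Theta+1$ costs at least
$$(\Theta+1)\big(B^2-2Br/\Theta\big)>B^2\Theta.$$
The total size is $n\Theta$. In either instance, an MMS allocation must thus be a perfect partition, and an agent of type $\tau$ must receive a bundle with $w_\tau$-value at most zero.

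By Lemma 4.3, either all bundles at station $K$ have $w_1$-value $1$, or they all have $w_2$-value $1$. So one type rejects all $n_K$ of these bundles. But
$$n-n_K=1+\frac{r^{K-1}-1}{r-1}\le\frac{n_K+1}2\le n_K-2.$$
Hence there are fewer than $\lfloor n/2\rfloor$ other bundles, too few for the agents of that type. ∎

## 5 Discussion

We have shown that on any fixed finite scale of integer utilities, maximin shares can fail only for finitely many numbers of agents, however many items there are. Under the conditions of Theorem 3.1, there is also an allocation that is both MMS and Pareto optimal, since Pareto improvements preserve MMS. We do not know whether it can be computed in polynomial time.

Our bounds leave two ranges of parameters open. When $p$ is close to $k$, their exponents differ by a logarithmic factor. For the scale $\{1,\dots,p\}$, is the threshold $2^{\Theta(p)}$? At the other end, our counterexamples need $k\ge15$, and we made no attempt to optimize this or any other constant. It would be interesting to know whether three values per agent can already rule out MMS.

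A further direction is to drop integrality. With sufficiently many agents and arbitrary real utilities, can every agent $i$ be guaranteed $\mathrm{MMS}_i-\varepsilon\max_g|v_i(g)|$? Such a result would imply the qualitative form of our theorem. Our proof does not give it, because the errors from rounding utilities accumulate over large bundles.
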